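\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{THMPW}{Theorem \ref{thm:pw}}
\newtheorem*{THMLRW}{Theorem \ref{thm:lrw}}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\spn[1]{\langle #1\rangle}
\newcommand\pw{\operatorname{pw}}
\newcommand\tw{\operatorname{tw}}
\newcommand\lw{\operatorname{lw}}
\newcommand\cutrk{\operatorname{cutrk}}
\newcommand\cO{\mathcal{O}}
\newcommand\bF{\mathbb{F}}

\begin{document}

\title[Approximating path-width and linear rank-width]{Path-width and linear rank-width: an additive approximation and an approximation scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Path-width and linear rank-width can be computed in polynomial time on graphs of bounded tree-width and bounded rank-width, respectively, but the exponent grows with the bound. We show that this growth disappears once a small additive error is allowed. For every graph $G$ of tree-width $t$, a path-decomposition of width $\pw(G)+\cO(t^2\log^4 t)$ can be found in time polynomial in the size of $G$ alone. Moreover, one of width at most $(1+\varepsilon)\pw(G)$ can be found in time $2^{\cO(\varepsilon^{-1}t\log^4 t)}\cdot n^{\cO(1)}$. With an additional factor $2^{\cO(t^2)}$ in the running time, both results hold for the linear rank-width of graphs of rank-width $t$, and for the path-width of matroids of branch-width $t$ represented over a fixed finite field.

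The algorithms rest on a structural theorem for arbitrary connectivity functions: for every branch-decomposition, there is a nearly optimal linear layout in which each displayed set occupies few intervals.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Rank-width}~\cite{OumS06}, tree-width and matroid branch-width measure how well a structure can be taken apart along a tree. Asking for a path instead of a tree gives \emph{linear rank-width}, the \emph{path-width} of a graph, and the \emph{path-width} of a matroid. All three linear parameters are NP-hard to compute~\cite{ACP87,Kashyap08}. A basic question is how much it helps to know that the tree-like parameter is small.

The path-width of forests can be computed in linear time~\cite{EllisST94}, and Bodlaender and Kloks~\cite{BodlaenderK96} gave a polynomial-time algorithm for graphs of any fixed tree-width. Adler, Kant\'e, and Kwon~\cite{AdlerKK} computed the linear rank-width of graphs of rank-width $1$, and asked about larger rank-width. Jeong, Kim, and Oum~\cite{JeongKO17} answered their question, also for matroids represented over a finite field. In \cite{BodlaenderK96} and \cite{JeongKO17}, however, the degree of the polynomial grows with the tree-like parameter. Dean~\cite{Dean93} asked in 1993 whether this can be avoided for path-width. It was very recently shown that it cannot, unless $\mathrm{FPT}=\mathrm{W}[1]$~\cite{Cutwidth26}.

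This leaves approximation, as proposed by Fomin and Thilikos~\cite{FominT06}. There are fast algorithms with ratio $2$ for outerplanar graphs~\cite{BodlaenderF02} and with ratio $3$ for Halin graphs~\cite{FominT06}. For graphs of tree-width $t$, Groenland, Joret, Nadara, and Walczak~\cite{GroenlandJNW} obtained the ratio $\cO(t\sqrt{\log t})$ in polynomial time, and roughly $t+1$ in fixed-parameter time. For general graphs, Anand~\cite{Anand26} obtained the ratio $\cO(\log n)$, and Bonnet~\cite{Bonnet26} proved that every constant ratio is NP-hard. Our main result replaces the multiplicative loss of \cite{GroenlandJNW} by an additive one, and brings the ratio arbitrarily close to $1$.

\begin{THMPW}
Let $G$ be an $n$-vertex graph and let $t:=\max\{\tw(G),2\}$.
\begin{enumerate}
\item A path-decomposition of $G$ of width $\pw(G)+\cO(t^2\log^4 t)$ can be computed in time $n^{\cO(1)}$.
\item For every $0<\varepsilon\le 1/2$, a path-decomposition of $G$ of width at most $(1+\varepsilon)\pw(G)$ can be computed in time $2^{\cO(\varepsilon^{-1}t\log^4 t)}\cdot n^{\cO(1)}$.
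\end{enumerate}
\end{THMPW}

All hidden constants here are absolute. Since $\tw(G)\le\pw(G)$, the second algorithm is also almost single-exponential in the path-width $p$. In comparison, the exact algorithm takes time $2^{\cO(p^2)}n$~\cite{BodlaenderK96,Furer16}, and we know of no published constant-factor approximation running in time $2^{o(p^2)}n^{\cO(1)}$. The same proof covers the other two parameters.

\begin{THMLRW}
Consider an $n$-vertex graph of rank-width at most $t$ and linear rank-width $p$, or an $n$-element matroid of branch-width at most $t$ and path-width $p$ represented over a fixed finite field, where $t\ge 2$.
\begin{enumerate}
\item A linear layout of width $p+\cO(t^2\log^4 t)$ can be computed in time $2^{\cO(t^2)}\cdot n^{\cO(1)}$.
\item For every $0<\varepsilon\le 1/2$, a linear layout of width at most $(1+\varepsilon)p$ can be computed in time $2^{\cO(t^2+\varepsilon^{-1}t\log^4 t)}\cdot n^{\cO(1)}$.
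\end{enumerate}
\end{THMLRW}

An error polynomial in $t$ is necessary. It follows from \cite{Cutwidth26} that the error $t^{1-\eta}$ cannot be achieved in fixed-parameter time for any $\eta>0$, unless $\mathrm{FPT}=\mathrm{W}[1]$.

The main ingredient is a theorem on how often a layout has to cross a given decomposition (Theorem~\ref{thm:main}). The cost of dynamic programming on a decomposition of width $\theta$ is governed by the number of intervals, or \emph{runs}, that a displayed set occupies in the layout sought. The typical sequences of \cite{BodlaenderK96} amount to the fact that some optimal layout has $\cO(\theta p)$ runs per set. This point of view was made explicit by Boja\'nczyk and Pilipczuk~\cite{BojanczykP22} for tree-decompositions, and by Giannopoulou et al.~\cite{GiannopoulouPRTW} for cutwidth. We show that an additive error $\delta$ divides the number of runs by $\delta$, up to logarithmic factors.

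For a single displayed set this could be done by rounding. The difficulty is that there are about $2n$ displayed sets, and their errors must not add up. We describe an optimal layout by a recursion of depth $p$, in which each step sends one unit of flow between two elements and splits the instance along the saturated cuts. This is a variant of the recursion of Nagamochi~\cite{Nagamochi12}. We then insert a small proportion of extra steps, starting near a sample of the elements used earlier. A displayed set that is visited often receives many extra units, so its boundary becomes saturated and it causes no further runs. One sample serves all displayed sets at once.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:blocks} studies one step of the recursion, and Section~\ref{sec:runs} proves the structural theorem. In Section~\ref{sec:sign} we encode layouts with few runs, and in Section~\ref{sec:algo} we give the algorithm. Section~\ref{sec:appl} applies it to graphs and matroids, and Section~\ref{sec:lower} contains the lower bound.

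\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. We use the standard notions of tree-decomposition and path-decomposition, and write $\tw(G)$ and $\pw(G)$ for the tree-width and the path-width of a graph $G$.

\subsection{Layouts and decompositions}

Let $Z$ be a non-empty finite set. A function $g:2^Z\to\mathbb{Z}$ is \emph{submodular} if $g(X)+g(Y)\ge g(X\cup Y)+g(X\cap Y)$ for all $X,Y\subseteq Z$. We call it \emph{balanced} if it is submodular and non-negative, and $g(\emptyset)=g(Z)=0$. In this case both $g(X\cup Y)$ and $g(X\cap Y)$ are at most $g(X)+g(Y)$. A \emph{connectivity function} is a balanced function with $g(X)=g(Z\setminus X)$ for all $X$.

A \emph{(linear) layout} of $Z$ is a linear ordering of $Z$. Its \emph{width} is the maximum of $g(X)$ over its prefixes $X$, and $\lw(g)$ denotes the minimum width of a layout. A \emph{run} of a set $U$ in a layout is a maximal non-empty sequence of consecutive elements that belong to $U$.

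Let $f$ be a connectivity function on a set $E$ with $n\ge 2$ elements. A \emph{decomposition} of $f$ is a rooted binary tree whose leaves are the elements of $E$. For a node $x$, let $E_x$ be the set of leaves in the subtree rooted at $x$. The \emph{width} of the decomposition is the maximum of $f(E_x)$, and the \emph{branch-width} of $f$ is the minimum width of a decomposition. We fix a left-to-right order of the leaves, called the \emph{leaf order}. Every set $E_x$ is an interval of this order.

For a graph $G$ and $X\subseteq V(G)$, let $\cutrk_G(X)$ be the rank over the binary field of the adjacency matrix between $X$ and $V(G)\setminus X$. The \emph{rank-width} of $G$ is the branch-width of $\cutrk_G$, and its \emph{linear rank-width} is $\lw(\cutrk_G)$. The branch-width and the path-width of a matroid with rank function $\rho$ are defined in the same way from $\rho(X)+\rho(E\setminus X)-\rho(E)$. Some authors add $1$ to this function, which does not affect our results.

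The next lemma is proved in \cite{AdlerKK} for cut-rank functions.

\begin{lemma}\label{lem:log}
From a decomposition of width at most $\theta$, one can compute in polynomial time a layout of width at most $\theta\log n$.
\end{lemma}
\begin{proof}
List the leaves by a depth-first search that always visits the child with more leaves first. Every prefix is a union of at most $\log n$ sets $E_x$.
\end{proof}

\begin{lemma}\label{lem:move}
Consider a layout of a subset of $E$, and two consecutive runs of $E_x$ in it. Move one of them across the elements between them, so that the two runs merge. Then the number of runs of $E_x$ decreases, and the number of runs of $E_y$ does not increase for any node $y$.
\end{lemma}
\begin{proof}
Two neighboring elements that are both in $E_x$, or both outside $E_x$, remain neighbors. This settles the cases $E_y\subseteq E_x$ and $E_y\cap E_x=\emptyset$. If $E_y\supseteq E_x$, then we delete some elements of $E_y$ and insert them next to an element of $E_y$. Neither operation increases the number of runs of $E_y$.
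\end{proof}

\subsection{Interaction}

For a submodular function $g$ and pairwise disjoint sets $I,J,Y$, let
\[c_g(I,J\mid Y):=g(Y\cup I)+g(Y\cup J)-g(Y)-g(Y\cup I\cup J)\ge 0.\]
This number does not change if a modular function is added to $g$. Let $I_1,\ldots,I_r$ partition $I$ and let $J_1,\ldots,J_s$ partition $J$, where empty parts are allowed. Write $I_{<i}:=I_1\cup\cdots\cup I_{i-1}$, and define $J_{<j}$ similarly. By telescoping,
\begin{equation}\label{eq:chain}
c_g(I,J\mid Y)=\sum_{i,j}c_g(I_i,J_j\mid Y\cup I_{<i}\cup J_{<j}).
\end{equation}
All terms are non-negative. Hence, if $c_g(I,J\mid Y)=0$, then
\begin{equation}\label{eq:add}
g(Y\cup I'\cup J')=g(Y\cup I')+g(Y\cup J')-g(Y)\quad\text{for all $I'\subseteq I$, $J'\subseteq J$.}
\end{equation}

\section{Blocks and shifts}\label{sec:blocks}

In Sections~\ref{sec:blocks}--\ref{sec:algo} we fix a connectivity function $f$ on $E$ and a decomposition of width at most $\theta$, where $\theta\ge 2$. All ground sets are subsets of $E$. Although $f$ is symmetric, the functions derived from it need not be.

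\subsection{Two operations}

Let $g$ be a balanced function on $Z$. A set $Y$ is \emph{tight} if $g(Y)=0$, and $g$ is \emph{prime} if only $\emptyset$ and $Z$ are tight. Fix a maximal chain $\emptyset=Y_0\subsetneq\cdots\subsetneq Y_r=Z$ of tight sets. The \emph{blocks} of $g$ are the sets $Z_i:=Y_i\setminus Y_{i-1}$, equipped with the functions
\[g_i(X):=g(Y_{i-1}\cup X)\qquad(X\subseteq Z_i).\]
Each $g_i$ is balanced, and it is prime because the chain is maximal.

\begin{lemma}\label{lem:block}
We have $g_i(X\cap Z_i)\le g(X)$ for all $X\subseteq Z$. In particular, $\lw(g_i)\le\lw(g)$.
\end{lemma}
\begin{proof}
We have $g_i(X\cap Z_i)=g((X\cup Y_{i-1})\cap Y_i)\le g(X)+g(Y_{i-1})+g(Y_i)=g(X)$. For the second statement, restrict an optimal layout to $Z_i$.
\end{proof}

An ordering of the blocks is \emph{admissible} if $g(Y\cup X)=g_i(X)$ for all $i$ and all $X\subseteq Z_i$, where $Y$ is the union of the blocks preceding $Z_i$. The ordering $Z_1,\ldots,Z_r$ is admissible. In an admissible ordering every initial union of blocks is tight. If we concatenate layouts of the blocks in such an ordering, then the width of the result is the maximum of their widths.

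For a prime function $g$ on $Z$ and distinct $a,b\in Z$, the \emph{shift} of $g$ from $a$ to $b$ is
\[g^{ab}(X):=g(X)-\abs{X\cap\{a\}}+\abs{X\cap\{b\}}.\]
For example, if $g(X)$ counts the arcs leaving $X$ in a digraph, then the blocks are the strong components, and a shift reverses a directed path from $a$ to $b$.

\begin{lemma}\label{lem:shift}
Let $g$ be a prime function on $Z$, and let $a,b\in Z$ be distinct.
\begin{enumerate}
\item The function $g^{ab}$ is balanced, and it differs from $g$ by at most $1$ on every set.
\item If $Y\notin\{\emptyset,Z\}$ is tight for $g^{ab}$, then $g(Y)=1$, $a\in Y$, and $b\notin Y$.
\item If some optimal layout for $g$ starts with $a$ and ends with $b$, then $\lw(g^{ab})\le\lw(g)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two statements hold because $g^{ab}-g$ is modular, and $g\ge 1$ on all sets other than $\emptyset$ and $Z$. For the third, every prefix of the layout other than $\emptyset$ and $Z$ contains $a$ and not $b$.
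\end{proof}

\subsection{Coupling}

Let $U\subseteq E$, and call $U$ and $E\setminus U$ the two \emph{sides}. A set is \emph{mixed} if it meets both sides. The \emph{coupling} of a balanced function $g$ on $Z$ is
\[\kappa_U(g):=g(Z\cap U)+g(Z\setminus U)=c_g(Z\cap U,Z\setminus U\mid\emptyset).\]
It is unchanged by shifts. It is $0$ if $Z$ is not mixed, and it is at least $2$ if $Z$ is mixed and $g$ is prime.

Let $Z_1,\ldots,Z_r$ be any admissible ordering of the blocks of $g$. Put $I_i:=Z_i\cap U$, $J_i:=Z_i\setminus U$, and $c_{ij}:=c_g(I_i,J_j\mid I_{<i}\cup J_{<j})$. Then $c_{ii}=\kappa_U(g_i)$. So by~\eqref{eq:chain}, the \emph{loss}
\begin{equation}\label{eq:loss}
\lambda_U(g):=\kappa_U(g)-\sum_i\kappa_U(g_i)=\sum_{i\ne j}c_{ij}
\end{equation}
is non-negative. Let $q_U(g)$ be the number of mixed blocks. A \emph{$U$-group} is a maximal non-empty sequence of consecutive blocks contained in $U$.

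\begin{lemma}\label{lem:groups}
The blocks of a balanced function $g$ have an admissible ordering such that, for every node $x$ and $U:=E_x$, the number of $U$-groups is at most $\lambda_U(g)+2q_U(g)+2$.
\end{lemma}
\begin{proof}
Fix an arbitrary layout of each block. Choose an admissible ordering for which the concatenation has the smallest total number of runs of the sets $E_x$.

Let $U=E_x$. The mixed blocks cut the ordering into $q_U(g)+1$ stretches. Let $I$ be a $U$-group that is neither the first nor the last one of its stretch. Then $I$ is a run of $U$, and it is separated from the next run by a union $J$ of blocks disjoint from $U$. Let $Y$ be the union of the blocks before $I$.

Suppose that $c_g(I,J\mid Y)=0$. The sets $Y$, $Y\cup I$, and $Y\cup I\cup J$ are tight, and hence so is $Y\cup J$. By~\eqref{eq:add}, we have $g(Y\cup J')=g(Y\cup I\cup J')$ and $g(Y\cup J\cup I')=g(Y\cup I')$ for all $I'\subseteq I$ and $J'\subseteq J$. So exchanging $I$ and $J$ gives an admissible ordering. By Lemma~\ref{lem:move} it has fewer runs in total, a contradiction.

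Thus $c_g(I,J\mid Y)\ge 1$. By~\eqref{eq:chain}, this number is the sum of the $c_{ij}$ with $Z_i\subseteq I$ and $Z_j\subseteq J$. Different groups use different indices $i$, so by~\eqref{eq:loss} there are at most $\lambda_U(g)$ such groups.
\end{proof}

We cannot afford the additive constant of Lemma~\ref{lem:groups} at every step of the recursion. For most steps we use the following instead.

\begin{lemma}\label{lem:calm}
Let $g$ be a prime function on $Z$, and suppose that $\lambda_U(g^{ab})=0$ and $q_U(g^{ab})=1$. In every admissible ordering of the blocks of $g^{ab}$, all blocks before the mixed block lie on the side of $a$, and all blocks after it lie on the side of $b$.
\end{lemma}
\begin{proof}
Let $Z_m$ be the mixed block. Then $c_{ij}=0$ unless $i=j=m$, and these numbers are the same for $g$ and for $g^{ab}$.

Suppose that $Y:=Z_1\cup\cdots\cup Z_{m-1}$ is non-empty. By Lemma~\ref{lem:shift}, $a\in Y$ and $g(Y)=1$. By~\eqref{eq:chain}, $c_g(Y\cap U,Y\setminus U\mid\emptyset)=0$, that is, $g(Y\cap U)+g(Y\setminus U)=1$. As $g$ is prime, one of these two sets is empty.

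Now suppose that the union $S$ of the blocks after $Z_m$ is non-empty, and let $Y':=Z\setminus S$. Then $b\in S$, $g(Y')=1$, and $c_g(S\cap U,S\setminus U\mid Y')=0$. Hence $g(Y'\cup(S\cap U))+g(Y'\cup(S\setminus U))=1$, and one of these two sets equals $Z$.
\end{proof}

\section{Layouts with few runs}\label{sec:runs}

We now prove the main structural result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C\ge 1$ with the following property. Let $f$ be a connectivity function with a decomposition of width at most $\theta$, where $\theta\ge 2$. Let $k\ge\lw(f)$ and $h\ge 0$ be integers with $8h2^h<k$. Then $f$ has a layout of width at most $k+8h2^h$ in which every set $E_x$ has at most
\[R:=\left\lceil C\,(h+1)\,2^{-h}\,k\,\theta\log\theta\right\rceil\]
runs.
\end{theorem}

Note that $2^h\le k$. Let $L:=\lceil 2k/2^h\rceil$, so that $L\le 3k/2^h$.

\medskip
\noindent\textbf{The recursion.}
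We build a rooted tree whose vertices, called \emph{states}, are balanced functions. The root is $f$, and its children are the blocks of $f$. Every other state is a prime function $g$ on some set $Z$. If $\abs{Z}=1$, then it is a leaf. Otherwise we choose distinct $a,b\in Z$ by the rule below, and the children are the blocks of $g^{ab}$. The pair $(a,b)$ is the \emph{step} taken at this state. Along every path from the root, the steps are numbered $(a_1,b_1),(a_2,b_2),\ldots$.

A \emph{window} is a set of steps whose numbers form an interval $\{j2^iL+1,\ldots,(j+1)2^iL\}$, where $0\le i<h$ and $j\ge 0$. When all steps of a window have been taken, we list their $2^{i+1}L$ elements $a_d,b_d$, with multiplicity, in the leaf order. The \emph{sample} of the window consists of every $L$-th entry of this list, so it has $2^{i+1}$ entries.

The steps are taken in \emph{rounds}. Below, $g$ always denotes the current state and $Z$ its ground set. A round starts with an \emph{optimal step}, in which $a$ and $b$ are the first and the last element of an optimal layout for $g$. Let $S$ be the concatenation of the samples of all windows whose last step belongs to the previous round; in the first round $S$ is empty. The round continues with two \emph{passes} through $S$. For each entry $e$ we do the following.
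\begin{itemize}
\item Choose $a\in Z\cap E_y$, where $E_y$ is the smallest set of the decomposition that contains $e$ and meets $Z$.
\item In the first pass, let $b$ be the last element of $Z$ in the leaf order. In the second pass, let $b$ be the first one.
\item If $a\ne b$, take the step $(a,b)$, called an \emph{extra step}. Otherwise skip $e$.
\end{itemize}
After each step the construction continues separately in every child, from the point of the round that has been reached. The choice of $a$ guarantees, for every node $x$, that
\begin{equation}\label{eq:near}
\text{if $e\in E_x$ and $E_x\cap Z\neq\emptyset$, then $a\in E_x$.}
\end{equation}

\begin{lemma}\label{lem:depth}
Every path from the root contains at most $k+8h2^h$ steps.
\end{lemma}
\begin{proof}
Consider the first $m$ steps of a path, where $m\le 2k$, and let $m'$ of them be extra steps. For each $i$, they contain at most $2k/(2^iL)\le 2^{h-i}$ windows of length $2^iL$. The samples of all these windows have at most $h2^{h+1}$ entries in total, and so $m'\le 4h2^h$.

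By Lemmas~\ref{lem:block} and~\ref{lem:shift}, an optimal step decreases $\lw$ by at least $1$, and an extra step increases it by at most $1$. As $\lw$ is non-negative, $k-(m-m')+m'\ge 0$. Thus $m\le k+8h2^h<2k$. In particular no path has $2k$ steps, so the bound applies to whole paths.
\end{proof}

Order the children of every state as in Lemma~\ref{lem:groups}. This orders the leaves, and so defines a layout $\sigma$ of $E$. Concatenation in an admissible ordering does not increase the width, and undoing a shift increases it by at most $1$. By induction from the leaves and Lemma~\ref{lem:depth}, $\sigma$ has width at most $k+8h2^h$.

\medskip
\noindent\textbf{Counting runs.}
Fix a set $U=E_x\ne E$. A state is \emph{mixed} if its ground set is mixed. Two consecutive steps $(a_d,b_d)$ and $(a_{d+1},b_{d+1})$ form a \emph{change} if $a_d$ and $a_{d+1}$ are on different sides, or $b_d$ and $b_{d+1}$ are on different sides.

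\begin{lemma}\label{lem:changes}
Let $Q$ be a descending path of mixed non-root states, each with coupling at most $K$. Then the steps taken at the states of $Q$ contain $\cO(K(h+1)L)$ changes.
\end{lemma}
\begin{proof}
At each state $g$ of $Q$, with ground set $Z$, we have $1\le g(Z\cap U)\le K$. By Lemma~\ref{lem:block}, a step with $b\notin U$ does not increase this value, and it decreases it if also $a\in U$. The same holds with the sides exchanged. Therefore:
\begin{itemize}
\item[($*$)] among consecutive steps of $Q$ whose elements $b$ all lie on one side, at most $K$ have their element $a$ on the other side.
\end{itemize}

The set $U$ is an interval of the leaf order, and it meets all the ground sets, which decrease along $Q$. So once $U$ contains the last element of the current ground set, it contains the last element of every later ground set of $Q$. The same is true for first elements. This has two consequences.

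First, within one pass the element $b$ changes sides at most once on $Q$. By ($*$), the part of any one round that lies on $Q$ contains $\cO(K)$ changes.

Second, $U$ does not contain both the first and the last element of the final ground set of $Q$, because that set is mixed. Hence either $b\notin U$ throughout all first passes on $Q$, or $b\notin U$ throughout all second passes on $Q$. In such a pass, by~\eqref{eq:near}, every entry $e\in U$ gives a step with $a\in U$ and $b\notin U$. So by ($*$), if a round and the following one both start on $Q$, then the list $S$ of the former has at most $K$ entries in $U$.

The last two rounds that meet $Q$ account for $\cO(K)$ changes. The remaining steps of $Q$ have numbers in an interval of $\{1,\ldots,2^hL\}$. They can therefore be partitioned into at most $2h$ windows and at most $2L$ further steps. The sample of each of these windows is used in a round that starts on $Q$ and is not the last such round. So the sample has at most $K$ entries in $U$. Since $U$ is an interval of the leaf order, fewer than $(K+1)L$ of the elements $a_d,b_d$ of the window lie in $U$. In total, at most $2h(K+1)L+2L$ of the remaining steps have an element in $U$. Every change involves such a step, and every step is involved in at most two changes.
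\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to count the runs of $U$ in $\sigma$. The mixed states form a subtree containing the root. For a mixed state, let $q$ be the number of its mixed children, and let $\lambda$ be its coupling minus the sum of the couplings of its children. These are the numbers $q_U$ and $\lambda_U$ of the function whose blocks are the children. Since $\lambda\ge 0$ and $\kappa_U(f)\le 2\theta$, we have the following two facts.
\begin{enumerate}
\item The numbers $\lambda$ of all mixed states sum to at most $2\theta$.
\item The couplings of pairwise incomparable states sum to at most $2\theta$. In particular, the subtree of mixed states has at most $\theta$ leaves.
\end{enumerate}
Call a mixed non-root state \emph{calm} if $\lambda=0$ and $q=1$. By (1) and (2), there are $\cO(\theta)$ mixed states that are not calm, and the sum of $\lambda+2q+2$ over them is $\cO(\theta)$.

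Every element of $U$ lies in a $U$-group among the children of some mixed state, and each such group is an interval of $\sigma$. By Lemma~\ref{lem:groups}, the states that are not calm have $\cO(\theta)$ groups in total.

The calm states form $\cO(\theta)$ maximal descending paths, because each of these paths is followed by its own mixed state that is not calm. Consider one of them, with steps $(a_d,b_d),\ldots,(a_{d'},b_{d'})$. By Lemma~\ref{lem:calm}, the ground set of its first state appears in $\sigma$ as
\[A_d\,A_{d+1}\cdots A_{d'}\;Z'\;B_{d'}\cdots B_{d+1}\,B_d,\]
where $Z'$ is the ground set of the mixed child of its last state, each $A_i$ lies on the side of $a_i$, and each $B_i$ lies on the side of $b_i$. Some $A_i$ and $B_i$ may be empty. If the path has $m$ changes, then the union of its groups therefore forms at most $2m+2$ intervals of $\sigma$.

Finally we bound the total number of changes on the calm paths. Let $j\le 2\theta$ be a power of $2$, and consider the non-root states whose coupling is at least $j$ and less than $2j$. Each of them has at most one child of this kind, and the coupling does not increase downwards. So these states form descending paths whose first states are pairwise incomparable. By (2) there are at most $2\theta/j$ such paths, and by Lemma~\ref{lem:changes} they contain $\cO(\theta(h+1)L)$ changes in total. The coupling is constant along a calm path, so every calm path is contained in one of these paths, for one of the $\cO(\log\theta)$ values of $j$. We conclude that $U$ has $\cO((h+1)L\theta\log\theta)$ runs. As $L\le 3k/2^h$, the theorem follows.
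\end{proof}

\section{Signatures}\label{sec:sign}

To search for the layout of Theorem~\ref{thm:main}, we need a finite description of how a subset of $E_x$ interacts with the rest of $E$. A \emph{type system of size $N$} assigns to every node $x$ and every $X\subseteq E_x$ a \emph{type} $\tau_x(X)$, such that the following hold.
\begin{enumerate}
\item[(T1)] If $x$ has children $y$ and $z$, then $\tau_x(X)$ and $f(X)-f(X\cap E_y)-f(X\cap E_z)$ are determined by $\tau_y(X\cap E_y)$ and $\tau_z(X\cap E_z)$.
\item[(T2)] Along the prefixes of a layout of $E_x$, the type changes at most $2\theta$ times and never returns to an earlier value. If repetitions are omitted, then at most $N$ sequences of types arise in this way at each node $x$.
\end{enumerate}
We fix such a system. Applying (T1) along the path from $x$ to the root shows that for $X\subseteq E_x$ and $W\subseteq E\setminus E_x$,
\begin{equation}\label{eq:type}
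f(X\cup W)-f(X)\text{ depends only on $\tau_x(X)$ and $W$.}
\end{equation}

A \emph{partial layout} at $x$ is a layout of $E_x$ cut into non-empty consecutive \emph{segments} $I_1,\ldots,I_r$. Let $P_i:=I_1\cup\cdots\cup I_i$ and $P_0:=\emptyset$. The prefixes \emph{of segment $i$} are the prefixes $X$ with $P_{i-1}\subseteq X\subseteq P_i$. The \emph{signature} of the partial layout records, for each $i$,
\begin{itemize}
\item the types of the prefixes of segment $i$, in order and without repetitions,
\item for each of these types, the maximum of $f$ over the prefixes of segment $i$ having that type, and
\item the number $\alpha_i:=f(P_i)$.
\end{itemize}
It determines the maximum $\beta_i$ of $f$ over all prefixes of segment $i$.

Let $k$, $h$, and $R$ be as in Theorem~\ref{thm:main}, and let $M:=2k+\theta$. A signature is \emph{short} if $r\le R$, all $\beta_i$ are at most $M$, and
\begin{equation}\label{eq:var}
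\sum_{i=1}^{r-1}\bigl(\abs{\alpha_{i+1}-\alpha_i}+\abs{\beta_{i+1}-\beta_i}\bigr)\le 28\,\theta M.
\end{equation}
The last condition saves a factor $\log k$ in the exponent, which is what makes our additive error independent of the width. It is obtained by the exchange argument underlying typical sequences~\cite{BodlaenderK96}.

\begin{lemma}\label{lem:short}
If $\lw(f)\le k$, then there is a layout of width at most $k+8h2^h$ such that, for every node $x$, the runs of $E_x$ form a partial layout with a short signature.
\end{lemma}
\begin{proof}
Among the layouts satisfying Theorem~\ref{thm:main}, take one with the smallest total number of runs of the sets $E_x$. Fix $x$, and let $I_1,\ldots,I_r$ be the runs of $E_x$. Every prefix $X$ of the layout satisfies $f(X\cap E_x)\le f(X)+\theta\le M$, so only~\eqref{eq:var} needs proof.

Call $i\in\{1,\ldots,r-1\}$ \emph{smooth} if all prefixes of segments $i$ and $i+1$ have the same type. At most $4\theta$ indices are not smooth, and they contribute at most $8\theta M$ to~\eqref{eq:var}.

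Let $i$ be smooth. By~\eqref{eq:type}, there is a function $\varphi$ such that $f(X\cup W')=f(X)+\varphi(W')$ for all prefixes $X$ of these two segments and all $W'\subseteq E\setminus E_x$. Let $W$ be the set of elements outside $E_x$ that precede $I_i$, let $J$ be the set of elements between $I_i$ and $I_{i+1}$, and let $\Delta:=\varphi(W\cup J)-\varphi(W)$. The maxima of $f$ along $I_i$ and $I_{i+1}$ are $\beta_i+\varphi(W)$ and $\beta_{i+1}+\varphi(W\cup J)$. The values along $J$ are $\alpha_i+\varphi(W\cup J')$, for the prefixes $J'$ of $J$. Hence the width does not increase if we
\begin{itemize}
\item move $I_i$ behind $J$, provided that $\alpha_{i-1}\le\alpha_i$, and $\Delta\le 0$ or $\beta_i\le\beta_{i+1}$;
\item move $I_{i+1}$ in front of $J$, provided that $\alpha_{i+1}\le\alpha_i$, and $\Delta\ge 0$ or $\beta_{i+1}\le\beta_i$.
\end{itemize}
Here $\alpha_0=0$. By Lemma~\ref{lem:move} and minimality, neither proviso holds. So $\alpha_{i+1}\le\alpha_i$ implies $\beta_{i+1}>\beta_i$. Also, $\alpha_{i-1}\le\alpha_i$ implies $\beta_{i+1}<\beta_i$ and $\Delta>0$, and then $\alpha_{i+1}>\alpha_i$.

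It follows that along a maximal interval of smooth indices, $\alpha$ is first non-increasing and then increasing, while $\beta$ is first non-decreasing and then decreasing. Such an interval contributes at most $4M$ to~\eqref{eq:var}, and there are at most $4\theta+1$ of them.
\end{proof}

\begin{lemma}\label{lem:count}
At each node there are at most $N\cdot 2^{\cO(R(h+\log\theta))}$ short signatures.
\end{lemma}
\begin{proof}
We use that $R\ge\theta k/2^h\ge\theta$. There are at most $N$ choices for the sequence of types, and $2^{\cO(R)}$ choices for $r$ and the number of type changes in each segment. By~\eqref{eq:var}, the number of choices for the differences $\alpha_{i+1}-\alpha_i$ and $\beta_{i+1}-\beta_i$ is at most
\[2^{2R}\binom{28\theta M+2R}{2R}=(2+\theta M/R)^{\cO(R)},\]
and $\theta M/R\le 2^{h+1}+\theta$. It remains to choose $\alpha_1$, $\beta_1$, and the maxima in the segments in which the type changes. These are at most $4\theta+2$ numbers between $0$ and $M$, and $\theta\log(M+1)=\cO(\theta(h+\log\theta+k/2^h))=\cO(R(h+\log\theta))$.
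\end{proof}

\section{Computing a nearly optimal layout}\label{sec:algo}

We now assume that the decomposition is given, and that the values of $f$ and the types can be computed in polynomial time.

\begin{theorem}\label{thm:algo}
Let $f$ be a connectivity function on $n$ elements, with a decomposition of width at most $\theta$, where $\theta\ge 2$, and a type system of size $N$. Let $p:=\lw(f)$ and $0<\varepsilon\le 1/2$. Then a layout of width at most
\[p+\min\{\varepsilon p,\ \theta^2\log^4\theta\}\]
can be computed in time $N^2\cdot 2^{\cO(\varepsilon^{-1}\theta\log^4\theta)}\cdot n^{\cO(1)}$.
\end{theorem}

We first treat fixed values of $k$ and $h$.

\begin{proposition}\label{prop:dp}
Let $k$ and $h\ge 0$ be integers with $8h2^h<k$. In time $N^2\cdot 2^{\cO(R(h+\log\theta))}\cdot n^{\cO(1)}$, one can either find a layout of width at most $k+8h2^h$, or correctly conclude that $\lw(f)>k$.
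\end{proposition}
\begin{proof}
We compute, from the leaves upwards, a table of partial layouts at every node, with distinct short signatures. A leaf has only one partial layout, which we keep if its signature is short. Let $x$ have children $y$ and $z$. For each pair of entries of their tables, we interleave the two lists of segments in every possible way, and then concatenate consecutive segments in every possible way. There are at most $2^{4R}$ such \emph{patterns}. For each short signature obtained, we keep one partial layout. If the table of the root contains a layout of width at most $k+8h2^h$, we return it. Otherwise we report that $\lw(f)>k$. The running time follows from Lemma~\ref{lem:count}.

For correctness, we observe that the signature obtained at $x$ depends only on the pattern and on the signatures of the two entries. Indeed, while a segment of $y$ is traversed, the intersection of the prefix with $E_z$ is a fixed union of segments, whose type and value are known from the signature at $z$. By (T1), the type at $y$ then determines the type at $x$ and the difference between the values at $x$ and at $y$. So the maxima recorded at $y$ determine the corresponding maxima at $x$. The same holds with $y$ and $z$ exchanged.

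Suppose that $\lw(f)\le k$, and take the layout of Lemma~\ref{lem:short}. The runs of $E_x$ arise from the runs of $E_y$ and $E_z$ by some pattern. By induction, every table therefore contains a partial layout with the same signature as the runs of $E_x$. At the root, the signature determines the width, so the algorithm returns a layout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Every singleton is the intersection of a prefix of an optimal layout with the complement of another prefix. So if $p=0$, then $f$ is identically $0$ and every layout is optimal. Assume that $p\ge 1$.

For $k=1,2,\ldots$, let $\delta_k:=\min\{\varepsilon k,\theta^2\log^4\theta\}$, and let $h\ge 0$ be the largest integer with $8h2^h\le\delta_k$. As $\delta_k<k$, we can apply Proposition~\ref{prop:dp}. We stop as soon as it returns a layout. This happens for some $k\le p$, so the layout has width at most $k+\delta_k\le p+\delta_p$.

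By the choice of $h$, we have $h=\cO(\log\theta)$ and $2^{-h}<16(h+1)/\delta_k$. Hence
\[R(h+\log\theta)=\cO\Bigl(\frac{k\,\theta\log^4\theta}{\delta_k}\Bigr)=\cO\Bigl(\frac{\theta\log^4\theta}{\varepsilon}+\frac{k}{\theta}\Bigr).\]
By Lemma~\ref{lem:log}, $k\le p\le\theta\log n$. So the last term contributes only a factor $n^{\cO(1)}$ to the running time.
\end{proof}

\section{Path-width and linear rank-width}\label{sec:appl}

It remains to provide decompositions and type systems. The types below are essentially those of \cite{BodlaenderK96} and \cite{JeongKO17}.

\medskip
\noindent\textbf{Path-width of graphs.}
We use two algorithms for a graph of tree-width at most $t$, where $t\ge 2$. A tree-decomposition of width $\cO(t\sqrt{\log t})$ can be found in polynomial time~\cite{FeigeHL08}, and one of width at most $2t+1$ can be found in time $2^{\cO(t)}n$~\cite{Korhonen21}.

\begin{theorem}\label{thm:pw}
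Let $G$ be an $n$-vertex graph and let $t:=\max\{\tw(G),2\}$.
\begin{enumerate}
\item A path-decomposition of $G$ of width $\pw(G)+\cO(t^2\log^4 t)$ can be computed in time $n^{\cO(1)}$.
\item For every $0<\varepsilon\le 1/2$, a path-decomposition of $G$ of width at most $(1+\varepsilon)\pw(G)$ can be computed in time $2^{\cO(\varepsilon^{-1}t\log^4 t)}\cdot n^{\cO(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $G$ has an edge and no isolated vertices. Let $E$ contain two copies of each edge of $G$. For $X\subseteq E$, let $\partial X$ be the set of vertices incident with both $X$ and $E\setminus X$. Then $f(X):=\abs{\partial X}$ is a connectivity function.

We claim that $\lw(f)=\pw(G)+1$. For a layout of $E$, the sets $\partial X$ of its prefixes form a path-decomposition of $G$, because both ends of an edge are in $\partial X$ when $X$ contains exactly one of its copies. Conversely, given a path-decomposition, assign each edge to a bag containing its ends, and order $E$ by these bags. For a non-empty prefix $X$, the set $\partial X$ is contained in the bag of the last element of $X$. This proves the claim, and it suffices to compute a layout for $f$.

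A tree-decomposition of width $w$ gives a decomposition of $f$ of width at most $w+1$ in the standard way. Attach each element of $E$ as a leaf to a bag containing its ends, make the tree binary by copying bags, and remove superfluous nodes. Then every set $\partial E_x$ is contained in a bag.

Let $\tau_x(X)$ record, for each $v\in\partial E_x$, whether $X$ contains none, some but not all, or all of the elements of $E_x$ incident with $v$. If $x$ has children $y$ and $z$, then $\partial E_x\subseteq\partial E_y\cup\partial E_z$, and a vertex outside $\partial E_y\cup\partial E_z$ contributes $0$ to $f(X)-f(X\cap E_y)-f(X\cap E_z)$. This gives (T1). The record of each vertex changes at most twice along a layout, so (T2) holds with $N=2^{\cO(\theta\log\theta)}$.

For (2), compute a decomposition with $\theta\le 2t+2$ and apply Theorem~\ref{thm:algo} with $\varepsilon/2$. The error is at most $\frac{\varepsilon}{2}(\pw(G)+1)\le\varepsilon\pw(G)$.

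For (1), first compute a tree-decomposition of width $w=\cO(t\sqrt{\log t})$. If $w>\log n$, then Lemma~\ref{lem:log} gives a layout of width $\cO(w\log n)=\cO(t^2\log t)$. Otherwise we can compute a decomposition with $\theta\le 2t+2$ in polynomial time. If $\theta\log^4\theta>\log n$, then Lemma~\ref{lem:log} gives a layout of width $\cO(\theta^2\log^4\theta)$. In the remaining case, the algorithm of Theorem~\ref{thm:algo} with $\varepsilon=1/2$ runs in polynomial time.
\end{proof}

\noindent\textbf{Linear rank-width and matroid path-width.}
Oum and Seymour~\cite{OumS06} showed that, for a graph of rank-width at most $t$ or a matroid of branch-width at most $t$, a decomposition of width $\cO(t)$ can be found in time $2^{\cO(t)}n^{\cO(1)}$.

\begin{theorem}\label{thm:lrw}
Consider an $n$-vertex graph of rank-width at most $t$ and linear rank-width $p$, or an $n$-element matroid of branch-width at most $t$ and path-width $p$ represented over a fixed finite field, where $t\ge 2$.
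\begin{enumerate}
\item A linear layout of width $p+\cO(t^2\log^4 t)$ can be computed in time $2^{\cO(t^2)}\cdot n^{\cO(1)}$.
\item For every $0<\varepsilon\le 1/2$, a linear layout of width at most $(1+\varepsilon)p$ can be computed in time $2^{\cO(t^2+\varepsilon^{-1}t\log^4 t)}\cdot n^{\cO(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Following \cite{JeongKO17}, we treat both cases through a family $(V_e)_{e\in E}$ of subspaces of a vector space over a finite field $\bF$. Let $\spn{X}:=\sum_{e\in X}V_e$ and
\[f(X):=\dim(\spn{X}\cap\spn{E\setminus X})=\dim\spn{X}+\dim\spn{E\setminus X}-\dim\spn{E}.\]
For a matroid, $V_e$ is spanned by the vector representing $e$. For a graph $G$, let $E:=V(G)$, and let $V_e$ be spanned by the unit vector of $e$ and the column of $e$ in the binary adjacency matrix. Then $\dim\spn{X}=\abs{X}+\cutrk_G(X)$, so $f=2\cutrk_G$. In both cases we can compute a decomposition of $f$ of width at most $\theta=\cO(t)$.

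Let $B_x:=\spn{E_x}\cap\spn{E\setminus E_x}$, a space of dimension at most $\theta$. For $X\subseteq E_x$, let $S_x(X):=\spn{X}\cap B_x$ and $\tau_x(X):=(S_x(X),S_x(E_x\setminus X))$. Along a layout, the first space grows and the second one shrinks. The sequence of types is thus determined by two ordered bases of $B_x$ and the sequence of dimensions, and (T2) holds with $N=\abs{\bF}^{\cO(\theta^2)}$.

To check (T1), let $y$ and $z$ be the children of $x$, and write $X_y:=X\cap E_y$ and $X_z:=X\cap E_z$. If $u\in\spn{X_y}$, $v\in\spn{X_z}$, and $u+v\in B_x$, then $u\in B_y$ and $v\in B_z$. Hence
\begin{align*}
S_x(X)&=(S_y(X_y)+S_z(X_z))\cap B_x,\\
\dim\spn{X}&=\dim\spn{X_y}+\dim\spn{X_z}-\dim(S_y(X_y)\cap S_z(X_z)).
\end{align*}
Moreover,
\[f(X)=\dim\spn{X}+\dim\spn{E_x\setminus X}-\dim S_x(E_x\setminus X)+\dim\spn{E\setminus E_x}-\dim\spn{E}.\]
We obtain (T1) by applying the first two identities to $X$ and to $E_x\setminus X$, and the third one at $x$, $y$, and $z$.

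Now (2) follows from Theorem~\ref{thm:algo}, and (1) follows from the same theorem with $\varepsilon=1/2$.
\end{proof}

\section{A lower bound on the additive error}\label{sec:lower}

Computing path-width is $\mathrm{W}[1]$-hard parameterized by tree-width \cite[Theorem~22]{Cutwidth26}. The blow-up argument of Bodlaender, Gilbert, Hafsteinsson, and Kloks~\cite{BodlaenderGHK95} turns this into the bound announced in the introduction.

\begin{proposition}\label{prop:lower}
Let $0<\eta<1$. Unless $\mathrm{FPT}=\mathrm{W}[1]$, no fixed-parameter algorithm with parameter $t=\tw(G)$ finds a path-decomposition of width at most $\pw(G)+t^{1-\eta}$. The same holds for linear rank-width parameterized by rank-width, and for the path-width of binary matroids parameterized by branch-width.
\end{proposition}
\begin{proof}
Let $G$ have tree-width $t$, and let $s$ be the least integer greater than $(t+2)^{\lceil 1/\eta\rceil}$. Obtain $H$ from $G$ by replacing each vertex $v$ by a clique $K_v$ of size $s$, and joining the cliques of adjacent vertices completely. Then $\tw(H)+1\le s(t+1)$ and $\pw(H)+1\le s(\pw(G)+1)$. The second inequality is an equality. Indeed, every clique of $H$ lies in a bag, so replacing each bag of a path-decomposition of $H$ by the set of all $v$ such that it contains $K_v$ gives a path-decomposition of $G$. Since $(s(t+2))^{1-\eta}<s$, an approximation of $\pw(H)$ as in the statement determines $\pw(G)$.

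Now add to $H$ a vertex adjacent to all others, and double every edge. The cycle matroid of this graph is binary and has branch-width at most $\tw(H)+2\le s(t+2)$. Its path-width is $\pw(H)+1$ by \cite[Proposition~3.1]{Kashyap08}, and its connectivity function is the cut-rank function of any of its fundamental graphs~\cite{Oum05}. This gives the other two statements.
\end{proof}

\section{Concluding remarks}

We have shown that every branch-decomposition is followed closely by a nearly optimal layout, and used this to approximate three linear width parameters up to an additive term that depends only on the tree-like parameter. Proposition~\ref{prop:lower} and Theorem~\ref{thm:pw} place the best additive error achievable in fixed-parameter time between $t^{1-o(1)}$ and $t^{2+o(1)}$. We have not closed this gap.
\begin{itemize}
\item Can the additive error $\cO(t)$ be achieved in fixed-parameter time?
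\end{itemize}
In polynomial time it cannot, unless $\mathrm{P}=\mathrm{NP}$, because it would give a constant ratio~\cite{Bonnet26}.

Theorem~\ref{thm:main} holds for all connectivity functions. A representation is used only for the type system, which is also the source of the factor $2^{\cO(t^2)}$ in Theorem~\ref{thm:lrw}. The algorithm of \cite{AdlerKK} for matroids needs only an independence oracle, which suggests a second question.
\begin{itemize}
\item Is there a fixed-parameter additive approximation of path-width for matroids of branch-width $t$ given by an independence oracle?
\end{itemize}

\end{document}
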